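# Inertia groups beyond the metastable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be any positive real number. We prove that, outside a set of dimensions $m$ of arbitrarily small density, the inertia groups of $\lfloor km\rfloor$-connected closed $m$-manifolds have uniformly bounded order modulo $bP_{m+1}$. In every dimension, they have polynomially bounded exponent modulo $bP_{m+1}$ and bounded image in $\Theta_m/\ell\Theta_m$. Earlier work required $k>5/12$, where these groups vanish modulo $bP_{m+1}$ for large $m$. The proof rests on a new finiteness theorem in stable homotopy theory. One form of it says that only boundedly many classes in $\pi_m(\mathbb S/p)$ are divisible by $v_1^{\lceil\varepsilon m\rceil}$.

**Contents.** 1. Introduction. 2. From manifolds to the unit of $MO\langle n\rangle$. 3. Filtering the kernel by a type 2 complex. 4. Desuspending high Adams–Novikov filtration. 5. A synthetic estimate. 6. Long towers on the Adams–Novikov $E_2$-page. 7. Proof of the finiteness theorem.

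## 1. Introduction

For $m\ge5$, let $\Theta_m$ be the group of oriented homotopy $m$-spheres, and let $bP_{m+1}$ be the cyclic subgroup of those that bound parallelizable manifolds. Kervaire and Milnor [KM63] embedded $\Theta_m/bP_{m+1}$ in $\mathrm{coker}(J)_m$ with index at most two. Connected sum with an element of $\Theta_m$ changes the smooth structure of an $m$-manifold, and one would like to know how often it changes the diffeomorphism type.

**Definition 1.1.** The *inertia group* $I(M)\subseteq\Theta_m$ of a closed, smooth, oriented $m$-manifold $M$ consists of those $\Sigma$ for which there is an orientation-preserving diffeomorphism $M\sharp\Sigma\cong M$.

Without hypotheses on $M$, the inertia group can be all of $\Theta_m$ [Win75]. High connectivity makes it small. For $(n-1)$-connected $2n$-manifolds this goes back to Wall [Wal62] and Kosinski [Kos67], and the calculation was completed in [Sto85, BHS23, SZ23]. Computations for specific small connectivities appear in [Abd26]. The first result to allow connectivity a fixed fraction below one half is the following.

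**Theorem** (Burklund–Hahn–Senger [BHS20]). *If $k>5/12$ and $m$ is large, then $I(M)\subseteq bP_{m+1}$ for every $\lfloor km\rfloor$-connected closed $m$-manifold $M$.*

They conjecture that $5/12$ can be lowered to $1/3$, the edge of the metastable range, and they expect the statement to fail below $1/3$. Their method compares Adams filtrations with a vanishing line, and $v_2$-periodic families prevent any such comparison from passing $1/3$. To our knowledge, nothing has been known at the prime $2$ about the size of inertia groups beyond that point.

We show that they stay uniformly small for **every** $k>0$.

**Theorem 1.2.** *Let $k>0$ and $\delta>0$. There are an integer $N$ and a finite union $\mathcal D$ of arithmetic progressions, of density at least $1-\delta$, with the following property. If $m\in\mathcal D$ and $M$ is a $\lfloor km\rfloor$-connected closed $m$-manifold, then the image of $I(M)$ in $\Theta_m/bP_{m+1}$ has at most $N$ elements. In particular, $|I(M)|\le N$ if $m$ is also even.*

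Two weaker conclusions hold with no restriction on the dimension.

**Theorem 1.3.** *Let $k>0$. There are integers $N$ and $s$ such that the following hold for every $m\ge 5$ and every $\lfloor km\rfloor$-connected closed $m$-manifold $M$.*

1. *The image of $I(M)$ in $\Theta_m/bP_{m+1}$ is annihilated by $N\cdot m(m+1)\cdots(m+s)$.*
2. *For each $\ell\geq 1$, the order of the image of $I(M)$ in $\Theta_m/\ell\Theta_m$ is bounded in terms of $k$ and $\ell$ alone.*

As in [BHS20], the statements about inertia groups follow from statements about boundaries.

**Theorem 1.4.** *Theorems 1.2 and 1.3 remain true with $I(M)$ replaced by the group of all homotopy $m$-spheres that bound compact $\lfloor km\rfloor$-connected manifolds.*

This in turn is a theorem about the Thom spectrum $MO\langle n\rangle$ of $\tau_{\ge n}BO\to BO$. Write
$$K(m,n)=\ker\big(\pi_m\mathbb S\to\pi_mMO\langle n\rangle\big).$$
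This group contains the image of $J$ when $n\le m$.

**Theorem 1.5.** *For each $C\ge1$ there is an integer $s$ such that the following hold whenever $1\le n\le m\le Cn$.*

1. *If none of $m,m+1,\dots,m+s$ is divisible by the $e$-th power of a prime $p\le s$, then $|K(m,n)/\mathrm{Im}(J)|$ is bounded in terms of $C$ and $e$.*
2. *$K(m,n)/\mathrm{Im}(J)$ is annihilated by $N\cdot m(m+1)\cdots(m+s)$, where $N$ depends only on $C$.*
3. *The order of the image of $K(m,n)$ in $\pi_m\mathbb S/\ell$ is bounded in terms of $C$ and $\ell$.*

In place of Adams filtration we use the filtration defined by a finite complex of type 2. Its deep stages need not vanish, but we prove that they are small (Theorem 3.2). The following special case makes no reference to manifolds.

**Theorem 1.6.** *Let $w$ be a $v_1$-self map of $\mathbb S/p^e$, and let $\varepsilon>0$. The order of the image of $w^j$ in $\pi_m(\mathbb S/p^e)$ is bounded over all pairs $(j,m)$ with $j\ge\varepsilon m$.*

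**Remark 1.7.** The algebraic counterpart of Theorem 1.6 is Theorem 6.2. There, $v_1$-torsion towers of linear length certainly occur: the classes $v_2^{p^a}/v_1^{p^a}$ of [MRW77] generate such towers. Our result is that only boundedly many of them pass through any one degree.

**Remark 1.8.** Our constants are not explicit, and we do not prove the vanishing for $k>1/3$ conjectured in [BHS20]. We also do not know whether the exceptional dimensions in Theorem 1.2 can be removed. They enter at one place only, the weight argument of Lemma 7.3.

**Conventions.** From Section 3 on we fix a prime $p$, put $q=2p-2$, and implicitly $p$-complete all spectra. Constants may depend on $p$ unless we say otherwise. We write $L=L_{K(1)}\mathbb S$ and write $\mathrm{Ext}(Q)$ for $\mathrm{Ext}_{BP_*BP}(BP_*,Q)$. Section 5 uses the synthetic spectra of [Pst23]; see [BHS23, §9] for an introduction.

## 2. From manifolds to the unit of $MO\langle n\rangle$

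We recall two classical facts, also discussed in [BHS20, §2]. Neither needs $m$ to be close to $2n$.

**Proposition 2.1** (Stolz [Sto85]). *Let $3\le n\le m$. If $\Sigma\in\Theta_m$ bounds a compact $(n-1)$-connected manifold $W$, then its class in $\mathrm{coker}(J)_m$ lies in $K(m,n)/\mathrm{Im}(J)$.*

*Proof.* The stable normal bundle of $W$ lifts to $\tau_{\ge n}BO$. The restriction of the lift to $\Sigma$ is nullhomotopic, because $\Sigma$ is stably parallelizable and $\pi_m\tau_{\ge n}BO\to\pi_mBO$ is injective. A nullhomotopy gives a framing of $\Sigma$ for which $W$ is a nullbordism in $MO\langle n\rangle$. ∎

**Proposition 2.2** (Wall [Wal62]). *Let $n\geq 3$. If $M$ is $(n-1)$-connected, then every $\Sigma\in I(M)$ bounds a compact $(n-1)$-connected manifold.*

*Proof.* Let $M^\circ$ be $M$ with an open disc removed. There is a diffeomorphism of $M^\circ$ whose restriction to the boundary is a clutching map for $\Sigma$, which we may take to be the identity on a hemisphere. Attach a $2$-handle to its mapping torus along the circle traced out by that hemisphere. The result has boundary $\Sigma$. It is homotopy equivalent to the quotient of the mapping torus by this circle, which is $(n-1)$-connected. ∎

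*Proof of Theorems 1.2–1.4, assuming Theorem 1.5.* Each $\Theta_m$ is finite, so we may ignore finitely many $m$. We may also assume $k\le1/2$. Take $C=1/k$ and $n=\lfloor km\rfloor+1$. By Propositions 2.1 and 2.2, the groups in question map into $K(m,n)/\mathrm{Im}(J)$, with kernel contained in $bP_{m+1}$.

The dimensions satisfying the hypothesis of Theorem 1.5(1) form a union of residue classes. Its complement has density at most $(s+1)\sum_{p\le s}p^{-e}$, which is less than $\delta$ for large $e$. This gives Theorem 1.2.

Theorem 1.3(1) follows from Theorem 1.5(2). Theorem 1.3(2) follows from Theorem 1.5(3), since the kernel of $\Theta_m/\ell\to\mathrm{coker}(J)_m/\ell$ has order at most $2\ell$. ∎

## 3. Filtering the kernel by a type 2 complex

**Notation 3.1.** Put $d=4q$. Let $v\colon\Sigma^d\mathbb S/p\to\mathbb S/p$ be the Adams self-map that induces $v_1^4$, and let $V$ be its cofiber. Let $\alpha\colon A\to\mathbb S$ be the fiber of the bottom cell inclusion $\mathbb S\to V$. The spectrum $A$ has cells in dimensions $0,d,d+1$. Define
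$$F^r_V\pi_mX=\mathrm{im}\big(\pi_m(A^{\otimes r}\otimes X)\to\pi_mX\big).$$

Our main homotopy-theoretic result is the following finiteness theorem.

**Theorem 3.2.** *For each $\varepsilon>0$ there is an integer $s$ such that the following hold for all $m\ge1$ and $r\ge\varepsilon m$.*

1. *The order of $F_V^r\pi_m(\mathbb S/p^e)$ is bounded in terms of $\varepsilon$ and $e$.*
2. *$F^r_V\pi_m\mathbb S$ is annihilated by $N\cdot m(m+1)\cdots(m+s)$, where $N$ depends only on $\varepsilon$.*
3. *If $p^e$ divides none of $m,\dots,m+s$, then the order of $F^r_V\pi_m\mathbb S$ is bounded in terms of $\varepsilon$ and $e$.*

The argument has four steps.

1. In this section we show that $K(m,n)$ lies in $F^r_V$ for $r$ proportional to $n$, and we deduce Theorems 1.5 and 1.6 from Theorem 3.2.
2. Section 4 shows that a class of high Adams–Novikov filtration factors through a $K(1)$-locally null map that desuspends to a sphere of low dimension. Such a map annihilates the image of $J$.
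3. Section 5 shows that $\alpha^{\otimes r}$ behaves like the image of $J$, modulo a large power of $p$. Together with step 2, this means that only boundedly many Adams–Novikov lines matter.
4. Section 6 bounds the contribution of each line, using the Frobenius.

### Extended powers of the Bott map

Let $D_i(X)=(X^{\otimes i})_{h\Sigma_i}$, and let $b\in\pi_8ko$ be the Bott class.

**Lemma 3.3.** *For each $i\ge1$ there is an integer $c$ such that, for every $a$, the map*
$$D_i(b^c)\otimes V\colon D_i(\Sigma^{a+8c}ko)\otimes V\to D_i(\Sigma^ako)\otimes V$$
*is null. With $H\mathbb F_p$ in place of $V$, one may take $c=p-1$.*

*Proof.* Let $N(X)=X^{\wedge i}$ be the indexed smash power, regarded as a genuine $\Sigma_i$-spectrum. If $H\subseteq\Sigma_i$ has $j$ orbits on $\{1,\dots,i\}$, then $\Phi^HN(X)\simeq X^{\otimes j}$ [HHR16, Appendix B].

Let $\rho$ be the real permutation representation, and let $T$ be the telescope of multiplication by $N(b)\colon S^{8\rho}\to N(ko)$. Then $\Phi^HT\simeq KO^{\otimes j}$. Since $KO\otimes V=0$, we have $T\otimes V=0$. By compactness, some map $N(b)^c\otimes V\colon S^{8c\rho}\otimes V\to N(ko)\otimes V$ is null. Hence multiplication by $N(b)^c$ is null on $N(ko)\otimes V$. Tensor with $S^{a\rho}$ and take homotopy orbits.

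For the last claim, $b^{p-1}$ has trivial mod $p$ Hurewicz image. Thus $b^{p-1}\otimes H\mathbb F_p$ is null as a map of $H\mathbb F_p$-modules, and so are its extended powers. ∎

The next proof combines the bar construction with the Goodwillie tower. This idea is taken from [BHS23, BHS20], where the first two layers are used.

**Proposition 3.4.** *Let $C\ge1$. There are constants $c=c(C,p)$ and $c'=c'(C)$ with the following property. If $n\ge48$ and $m\le Cn$, then the $p$-part of $K(m,n)$ lies in $F_V^{\lfloor n/c\rfloor}\pi_m\mathbb S$ and has Adams filtration at least $\lfloor n/(c'p)\rfloor$.*

*Proof.* Let $E$ be $V$ or $H\mathbb F_p$. Consider towers $(X_a)$ of connective spectra, indexed by the multiples $a$ of $8$ with $n/3\le a\le n$. Call such a tower *$c$-nilpotent* if
$$X_{a+c}\otimes E\otimes U\to X_a\otimes E\otimes U$$
vanishes on $\pi_{\le m+1}$ for all $a$ and all connective $U$. An extension of a $c_1$-nilpotent tower by a $c_2$-nilpotent tower is $(c_1+c_2)$-nilpotent. A tower of $(m+2)$-connective spectra is $0$-nilpotent.

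Put $O_a=\Omega^\infty\Sigma^{a-1}ko$ and $\lambda=\lceil4C\rceil+1$. The Goodwillie tower of $\Sigma^\infty O_a$ has layers $D_i(\Sigma^{a-1}ko)$, and the fiber of the map to its $\lambda$-th stage is $(m+2)$-connective [AK02]. By Lemma 3.3, the tower $(\Sigma^\infty O_a)$ is $c_1$-nilpotent for some $c_1$ depending only on $C$ and $p$. If $E=H\mathbb F_p$, we may take $c_1=8(p-1)\lambda$. The same bound then applies to each positive tensor power of this tower.

The bar construction $MO\langle a\rangle\simeq\mathbb S\otimes_{\Sigma_+^\infty O_a}\mathbb S$ gives a natural filtration of $W_a=MO\langle a\rangle/\mathbb S$ with quotients $\Sigma^j(\Sigma^\infty O_a)^{\otimes j}$, for $j\ge1$. The terms with $j>\lambda$ are $(m+2)$-connective. So $(W_a)$ is $c_2$-nilpotent, where $c_2=\lambda c_1$.

Let $A_E$ be the fiber of $\mathbb S\to E$, and let $E_r$ be the cofiber of $A_E^{\otimes r}\to\mathbb S$. Then $E_r$ is built from the $r$ spectra $E\otimes A_E^{\otimes i}$ with $0\le i<r$. Take $r=\lfloor n/2c_2\rfloor$ and $a=8\lfloor n/8\rfloor$. It follows that
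$$W_a\otimes E_r\to W_{a-rc_2}\otimes E_r$$
vanishes on $\pi_{m+1}$.

Every $x\in K(m,n)$ is in the image of the boundary map $\pi_{m+1}W_a\to\pi_m\mathbb S$, and this map factors through $\pi_{m+1}W_{a-rc_2}$. Hence $x$ maps to zero in $\pi_mE_r$, so it lifts to $A_E^{\otimes r}$. ∎

### Consequences of Theorem 3.2

*Proof of Theorem 1.5.* We may assume that $m$ is large in terms of $C$. We first dispose of large primes.

For $p\ge5$, González [Gon00] proved that $\pi_m\mathbb S\to\pi_mL$ is injective on classes of Adams filtration greater than
$$\frac{(2p-1)m}{(2p-2)(p^2-p-1)}+3+\log_p(m+2).$$
(See [BHS20, §6] for this formulation.) The first term is at most $2m/p^2$. The $p$-primary cokernel of $J$ vanishes below degree $2p^2-2p-2$, so we may assume $p\le\sqrt m$.

By Proposition 3.4, the $p$-part of $K(m,n)$ has Adams filtration at least $m/(Cc'p)-1$. This exceeds González's bound if $p\ge p_0:=\max(5,4Cc')$ and $m$ is large, uniformly in $p\le\sqrt m$. For these primes $K(m,n)_{(p)}$ injects into $\pi_mL$. It contains $\mathrm{Im}(J)_{(p)}$, which maps onto $\pi_mL$, so the two groups agree.

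At each prime, Proposition 3.4 places $K(m,n)_{(p)}$ in $F_V^r\pi_m\mathbb S$ with $r\ge\varepsilon m$, where $\varepsilon=\varepsilon(C,p)>0$. Choose $s\geq p_0$ large enough for Theorem 3.2 at all primes $p<p_0$. Parts (1) and (2) follow from Theorem 3.2(3) and (2). Part (3) follows from Theorem 3.2(1), applied at the primes dividing $\ell$, because $\pi_m\mathbb S/p^e$ injects into $\pi_m(\mathbb S/p^e)$. ∎

*Proof of Theorem 1.6.* The map $V\otimes w$ is nilpotent, since $V$ has type 2. So some power $w^{c}$ factors through $\alpha\otimes\mathbb S/p^e$. By iteration, $w^{cr}$ factors through $\alpha^{\otimes r}\otimes\mathbb S/p^e$. Apply Theorem 3.2(1). ∎

## 4. Desuspending high Adams–Novikov filtration

Let $\mathcal I$ be the fiber of $\mathbb S\to BP$. Adams–Novikov filtration $s$ means factorization through $\mathcal I^{\otimes s}$.

Let $P$ be the algebra of reduced powers, with $P^i=Sq^{2i}$ when $p=2$. Let $P(j)$ be the subalgebra generated by $P^1,P^p,\dots,P^{p^j}$. We use the following facts about the Steinberg idempotent of $\mathbb F_p[GL_u(\mathbb F_p)]$.

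**Theorem 4.1** (Mitchell [Mit85]; see also [MP83, KM86]). *For $u\ge2$, the Steinberg summand of $H^*((\mathbb{CP}^\infty)^u;\mathbb F_p)$ is free over $P(u-2)$. Its lowest nonzero degree is $2(1+p+\dots+p^{u-1}-u)$.*

**Proposition 4.2.** *For each $n\ge30p$ there are an integer $n'\le n$ and a map of pointed spaces $\varphi\colon X\to S^{n'}$ whose stabilization*
$$\varphi_n\colon\Sigma^{-n'}\Sigma^\infty X\to\mathbb S$$
*has the following properties.*

1. *The map $\varphi_n\otimes L$ is null.*
2. *If $s\ge6(30pD/n+1)$, then the restriction of $\mathcal I^{\otimes s}\to\mathbb S$ to the $D$-skeleton factors through $\varphi_n$.*

*Proof.* Choose $u$ maximal with $30p^{u-1}\le n$. Put $T=(\mathbb{CP}^\infty)^u$ and $a=1+p+\dots+p^{u-1}-u$, so that $1\le a\le2p^{u-1}$. Integer matrices act on $T$, so the Steinberg idempotent splits a summand $\Sigma^{2a}G$ off the $p$-completion of $\Sigma^\infty T$. The spectrum $G$ has even cells and a bottom cell $\mathbb S\to G$.

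This bottom cell pairs to a unit with some monomial in $H^{2a}(T)$. The corresponding product of $ku$-Euler classes is a map of spaces
$$T\to B:=\Omega^\infty\Sigma^{2a}ku.$$
After rescaling by a unit, we obtain a factorization $\mathbb S\to G\to\Sigma^{-2a}\Sigma^\infty B$ of the bottom cell of $B$.

Let $\varphi'\colon B\cup CS^{2a}\to S^{2a+1}$ be the collapse map. Its stabilization $\iota$ is the fiber of $\mathbb S\to\Sigma^{-2a}\Sigma^\infty B$. Set $\varphi=(\varphi')^{\wedge6}$ and $n'=6(2a+1)\le n$. Thus $\varphi_n=\iota^{\otimes6}$.

(1) The unit of $ku$ extends over $\Sigma^{-2a}\Sigma^\infty B$, so $\iota$ is null after tensoring with any $KU$-module. The spectrum $KO$ is a retract of $KO\otimes C\eta^3$, which is built from three shifts of $KU$. Hence $\iota^{\otimes3}\otimes KO$ is null. Since $L$ is the fiber of a self-map of $KO$, the map $\iota^{\otimes6}\otimes L$ is null.

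(2) Let $Q$ be a $P$-module that is free over $P(u-2)$ and concentrated in degrees $\ge-D$. Then $P\otimes_{P(u-2)}Q$ is free over $P$. The kernel of its map to $Q$ is again free over $P(u-2)$, and lies in degrees $\ge qp^{u-1}-D$. By iteration,
$$\mathrm{Ext}_P^{s,t}(Q,\mathbb F_p)=0\quad\text{for }t<sqp^{u-1}-D.$$

Let $Z$ be a finite spectrum of dimension at most $D$, with dual $Z^\vee$. Filter $BP_*(G\otimes Z^\vee)$ by powers of the ideal $(p,v_1,v_2,\dots)$. The associated graded is the tensor product of $H_*G$ with a $P_*$-comodule in degrees $\ge-D$. By Theorem 4.1 and the algebraic Novikov spectral sequence, the same vanishing holds for $\mathrm{Ext}^{s,t}(BP_*(G\otimes Z^\vee))$. Consequently a map $Z\to G$ of Adams–Novikov filtration at least $s$ is null if $s(qp^{u-1}-1)>D$.

This inequality holds for $s_1=\lfloor30pD/n\rfloor+1$. So the $D$-skeleton $Z$ of $\mathcal I^{\otimes s_1}$ maps trivially to $G$, and $Z\to\mathbb S$ factors through $\iota$. Finally, for $s\geq 6s_1$, the map from the $D$-skeleton of $\mathcal I^{\otimes s}$ to $\mathbb S$ factors through $Z^{\otimes6}$. ∎

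Desuspending is useful because the image of $J$ splits off the sphere as a *space*. By work of Sullivan and Quillen [May77, Chapters V and VIII], the map
$$\Omega^\infty\tau_{\ge3}\mathbb S\to\Omega^\infty\tau_{\ge3}L$$
has a section $\sigma$. The next lemma is a form of the classical fact that the $J$-homomorphism commutes with composition.

**Lemma 4.3.** *Let $U=\Sigma^{n'}\Sigma^\infty U'$, where $U'$ is a $2$-connected finite complex and $n'$ is as in Proposition 4.2. Every map $f\colon U\to L$ lifts to a map $g\colon U\to\mathbb S$ with $\varphi_n\otimes g=0$.*

*Proof.* Regard $f$ as a map of spaces $S^{n'}\wedge U'\to\Omega^\infty\tau_{\ge3}L$, and let $g$ be adjoint to $\sigma\circ f$. The composite
$$X\wedge U'\xrightarrow{\varphi\wedge1}S^{n'}\wedge U'\xrightarrow{f}\Omega^\infty\tau_{\ge3}L$$
is null, by Proposition 4.2(1) and because $X\wedge U'$ is $2$-connected. It remains null after composing with $\sigma$. The adjoint of that composite is $\varphi_n\otimes g$. ∎

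## 5. A synthetic estimate

We work in $\mathbb F_p$-synthetic spectra, graded by (stem, filtration). Thus $\nu\mathbb S^a=\mathbb S^{a,0}$, the class $\tau$ lies in $\pi_{0,-1}$, and $\tilde p\in\pi_{0,1}$ satisfies $\tau\tilde p=p$. No completion is needed in this section.

Let $Y_E$ be the cofiber of $\tilde p^E$, and put $Y=Y_1=\nu(\mathbb S/p)$. Then $\tau^{-1}Y_E=\mathbb S/p^E$, and $Y_E$ is built from $\Sigma^{0,i}Y$ for $0\le i<E$.

The map $v$ has Adams filtration $4$, and lifts to a map $\tilde v\colon\Sigma^{d,4}Y\to Y$ with cofiber $\tilde V$. The fiber $\tilde\alpha\colon\tilde A\to\mathbb S^{0,0}$ of the map $\mathbb S^{0,0}\to\tilde V$ is a lift of $\alpha$. It sits in a cofiber sequence
$$\mathbb S^{0,1}\to\tilde A\to\Sigma^{d,4}Y,$$
so its cells lie in bidegrees $(0,1)$, $(d,4)$ and $(d+1,4)$.

Put $\theta=1/5$ if $p=2$ and $\theta=1/(p^2-p-1)$ otherwise. Note that $\theta(d+1)<4$. We use the following known results, in which $c_0$ is a constant that we may enlarge.

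- **(S1)** $\pi_{a,s}Y=0$ for $s>a/q+c_0$.
- **(S2)** $\pi_{a,s}\tilde V=0$ for $s>\theta a+c_0$.
- **(S3)** For $a\ge c_0$ and $s\ge\theta a+c_0$, every $\tau$-power torsion class in $\pi_{a,s}Y$ is killed by $\tau^{c_0}$.
- **(S4)** $v^{-1}\mathbb S/p\simeq L/p$, which has finite homotopy groups.

The first two are the vanishing and periodicity theorems for the Adams $E_2$-page [Ada66, Mil81]. The third is part of the $v_1$-banded vanishing line for the Moore spectrum; see [BHS23, Example 13.9 and Proposition 15.8] and [Cha20]. The fourth is the telescope conjecture at height one [Mah82, Mil81].

**Lemma 5.1.** *There is a constant $c_1$ with the following property. Let $U$ be a finite spectrum with cells in dimensions $0,\dots,\Delta$, and let $f\colon U\to\mathbb S/p^E$ become null in $L/p^E$. Then $\alpha^{\otimes r}\otimes f=0$ for all $r\ge c_1(\Delta+E)$.*

*Proof.* A minimal cell structure on $U$ gives $\nu U$ cells $\mathbb S^{a,0}$ with $0\le a\le\Delta$. Hence $Z=Y_E\otimes(\nu U)^\vee$ has a filtration with $\Delta+E$ quotients. Each is a sum of objects
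$$\Sigma^{-a,i}Y,\qquad 0\le a\le\Delta,\quad 0\le i<E. \tag{5.1}$$
In particular $Z/\tau$ has no homotopy in negative filtration, so $f$ lifts to a class $\tilde f\in\pi_{0,0}Z$.

Let $\mathcal F\to\mathbb S^{0,0}\to\mathcal L$ be the cofiber sequence of the finite localization away from $\tilde V$. By (S2), inverting $\tilde v$ kills $\tilde V\otimes Y$. Also, the fiber of $Y\to\tilde v^{-1}Y$ is built from desuspensions of the objects $\Sigma^{-jd,-4j}\tilde V$ with $j\ge1$. Therefore $\mathcal L\otimes Y=\tilde v^{-1}Y$. Moreover, after enlarging $c_0$, the object $\mathcal F\otimes Y$ satisfies the vanishing in (S2). By (5.1),
$$\pi_{a,s}(\mathcal F\otimes Z)=0\quad\text{for }s>\theta a+c_0+\Delta+E. \tag{5.2}$$

Next we bound the $\tau$-torsion in $\mathcal L\otimes Z$. For any $Z'$, let $\Phi(Z')$ be the fiber of $\mathcal L\otimes Z'\to\tau^{-1}(\mathcal L\otimes Z')$. By (S3), all $\tau$-power torsion in $\pi_{*,*}\tilde v^{-1}Y$ is killed by $\tau^{c_0}$. By (S4) and $\tilde v$-periodicity, the map $\pi_{a,s}\tilde v^{-1}Y\to\pi_a(L/p)$ is onto for $s\le a/q-c_0$, after enlarging $c_0$ once more. Thus $\tau^{c_0}$ kills $\pi_{a,s}\Phi(Y)$ in this region. By (5.1), it follows that $\tau^{c_0(\Delta+E)}$ kills $\pi_{0,-c_0}\Phi(Z)$.

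The spectrum $\tau^{-1}(\mathcal L\otimes Z)$ is $K(1)$-local by (S4), so $\tilde f$ maps to zero in it. Hence the image of $\tau^{c_0}\tilde f$ in $\mathcal L\otimes Z$ lifts to $\Phi(Z)$. With $N=c_0(\Delta+E+1)$, we conclude that $\tau^N\tilde f$ vanishes in $\mathcal L\otimes Z$. It therefore lifts to a class $g\in\pi_{0,-N}(\mathcal F\otimes Z)$.

Put $\gamma=\min(1,4-\theta(d+1))>0$. Every cell of $\tilde A^{\otimes r}$ lies in a bidegree $(a,s)$ with $s-\theta a\ge\gamma r$. By (5.2), the map $\tilde\alpha^{\otimes r}\otimes g$ is null as soon as $\gamma r-N>c_0+\Delta+E$. Inverting $\tau$ proves the lemma. ∎

**Proposition 5.2.** *There is a constant $c_2$ such that, if $n\ge30p$ and $r\ge c_2\max(n,E)$, then the map $\varphi_n\otimes\alpha^{\otimes r}$ is divisible by $p^E$.*

*Proof.* Put $r_1=\max(2n,20E,21c_0)$. Filter $\tilde A^{\otimes r_1}$ by the number $i$ of tensor factors that lie in the quotient $\Sigma^{d,4}Y$. A cell of the $i$-th graded piece has a bidegree $(a,s)$ with
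$$di\le a\le(d+1)i,\qquad s-a/q\ \ge\ r_1-i-i/q\ \ge\ r_1-3i/2.$$
For $i\le3r_1/5$, the last expression is at least $r_1/10$, which exceeds $E+c_0$. By (S1), every map to $Y_E$ from the stage $i\le3r_1/5$ of the filtration is null.

After inverting $\tau$, the composite $A^{\otimes r_1}\to\mathbb S\to\mathbb S/p^E$ therefore factors through a map
$$f\colon U\to\mathbb S/p^E,$$
where $U$ has cells in dimensions between $3dr_1/5$ and $(d+1)r_1$.

Regard $f$ as a map $U\otimes(\mathbb S/p^E)^\vee\to\mathbb S$. The $n'$-fold desuspension of its source has cells in dimensions between
$$a_0=3dr_1/5-1-n'\quad\text{and}\quad a_1=(d+1)r_1-n'.$$
Since $d\ge8$ and $n'\le r_1/2$, we have $2a_0-a_1\ge r_1/10-2\ge1$. By the Freudenthal theorem, this desuspension is the suspension spectrum of a $2$-connected finite complex.

Lemma 4.3 now gives a decomposition $f=g+f'$, where $\varphi_n\otimes g=0$ and $f'$ becomes null in $L/p^E$. By Lemma 5.1, we have $\alpha^{\otimes r_2}\otimes f'=0$ for $r_2\ge c_1((d+1)r_1+E)$. Thus $\varphi_n\otimes\alpha^{\otimes(r_1+r_2)}$ becomes null in $\mathbb S/p^E$, which says that it is divisible by $p^E$. ∎

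## 6. Long towers on the Adams–Novikov $E_2$-page

This section is purely algebraic.

**Definition 6.1.** Let $Q$ be a graded $\mathbb Z[x]$-module, with $|x|>0$, that is bounded below and finite in each degree. The *width* of $Q$ is the infimum of those $\varepsilon>0$ for which the orders of the groups $(x^jQ)_t$ are bounded over all pairs $(j,t)$ with $j|x|\ge\varepsilon t$.

Width is unchanged by shifting $Q$ or by replacing $x$ with a power, and it does not increase on passing to subquotients. It is subadditive in a short exact sequence $0\to Q'\to Q\to Q''\to0$, because
$$|(x^{i+j}Q)_t|\le|(x^iQ')_t|\cdot|(x^jQ'')_{t-i|x|}|.$$

**Theorem 6.2.** *For all $s$ and $e$, the $\mathbb Z[v_1^{p^e}]$-module $\mathrm{Ext}^{s,*}(BP_*/p^e)$ has width zero.*

By subadditivity we may take $e=1$ and $x=v_1$. For the rest of this section we divide all degrees by $q$, so that $v_j$ and $t_j$ have degree $[j]=(p^j-1)/(p-1)$. Put
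$$R=\mathbb F_p[v_1,v_2,\dots],\qquad\Gamma=R[t_1,t_2,\dots]=BP_*BP/p.$$
We write $H^*(\Gamma)$ for the cohomology of a Hopf algebroid with coefficients in its unit.

We need two standard formulas [Rav86, §4.3]. Modulo $(t_1,\dots,t_{j-1})$,
$$\eta_R(v_{j+1})=v_{j+1}+v_1t_j^p-v_1^{p^j}t_j. \tag{6.1}$$
Further, the part of $\Delta(t_{j+1})$ that is $v_1$ times a polynomial in $t_j\otimes1$ and $1\otimes t_j$ is
$$\pm v_1C_p(t_j\otimes1,1\otimes t_j),\qquad C_p(y,z)=\big((y+z)^p-y^p-z^p\big)/p. \tag{6.2}$$

We also use the Leray spectral sequence [Rav86, §A1.3]. Suppose that $(R',\Gamma')\subseteq(R'',\Gamma'')$ is an inclusion of connected Hopf algebroids, with $R''$ free over $R'$ and $\Gamma''$ free over $R''\otimes_{R'}\Gamma'$. Let $\Sigma$ be the quotient of $\Gamma''$ by the augmentation ideal of $\Gamma'$. Then $(R'',\Sigma)$ presents the fiber of the corresponding map of stacks over $\mathrm{Spec}\,R'$, and there is a spectral sequence
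$$H^i(\Gamma';H^j(\Sigma))\Longrightarrow H^{i+j}(\Gamma''). \tag{6.3}$$

For each $u\ge1$, the rings $R_u=\mathbb F_p[v_1,\dots,v_{u+1}]$ and $\Gamma_u=R_u[t_1,\dots,t_u]$ form a sub-Hopf algebroid of $(R,\Gamma)$. Put $\Sigma_u=\Gamma/(t_1,\dots,t_u)$. We treat the base $\Gamma_u$ and the fiber $\Sigma_u$ separately.

**Lemma 6.3.** *For all $u$ and $s$, the module $H^s(\Gamma_u)$ has width zero.*

*Proof.* Consider the sub-Hopf algebroids
$$R^{(a)}=\mathbb F_p[v_1,v_2^{p^a},\dots,v_{u+1}^{p^a}],\qquad\Gamma^{(a)}=R^{(a)}[t_1^{p^a},\dots,t_u^{p^a}].$$
The Frobenius identifies $\Gamma^{(a)}$ with the base change of $\Gamma_u$ along the endomorphism $v_1\mapsto v_1^{p^a}$ of $\mathbb F_p[v_1]$. In particular,
$$H^s(\Gamma^{(a)})_t\cong H^s(\Gamma_u)_{\lfloor t/p^a\rfloor}. \tag{6.4}$$

We claim that some power $v_1^c$ kills the cokernel of $H^s(\Gamma^{(1)})\to H^s(\Gamma_u)$. Apply (6.3) with $\Sigma=\Gamma_u/(t_1^p,\dots,t_u^p)$. Each term of the cobar complex of $\Sigma$ is a finite module over the Noetherian ring $R^{(1)}$, so each $H^j(\Sigma)$ is as well.

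The two units give a map $R_u\otimes_{R^{(1)}}R_u\to\Sigma$ of free $R_u$-modules of rank $p^u$. After inverting $v_1$, formula (6.1) shows that the elements $\eta_R(v_{j+1})-v_{j+1}$ generate the augmentation ideal of $\Sigma$, which is nilpotent. So the map becomes surjective, and hence an isomorphism. By faithfully flat descent, the modules $H^0(\Sigma)/R^{(1)}$ and $H^j(\Sigma)$ for $j>0$ are $v_1$-power torsion. Being finitely generated, each is killed by a power of $v_1$. The claim follows from (6.3).

By base change, $v_1^{cp^a}$ kills the cokernel of $H^s(\Gamma^{(a+1)})\to H^s(\Gamma^{(a)})$. Summing a geometric series, we find that $v_1^{cp^a}$ kills the cokernel of $H^s(\Gamma^{(a)})\to H^s(\Gamma_u)$.

Now fix $\varepsilon>0$. For $t\geq c/\varepsilon$, choose $a$ maximal with $cp^a\le\varepsilon t$. If $j\ge\varepsilon t$, then $(v_1^jH^s(\Gamma_u))_t$ lies in the image of the group (6.4). That group has bounded order, because $t/p^a<pc/\varepsilon$. ∎

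**Lemma 6.4.** *Let $h>1$ be a power of $p$. For all large $u$, the classes $1$ and $[t_{u+1}]$ span a free $R_u$-submodule of $H^*(\Sigma_u)$. The degree $t$ part of the quotient is killed by $v_1^{\lceil t/h\rceil+2p}$.*

*Proof.* Put
$$\beta=\frac{h-1}{p-1}+2h,\qquad\mu=h+1+p\beta,$$
and take $u$ with $p^u>p\mu$. For $j>u$, the number $a_j=([j]-\beta)/h$ is a positive integer, and $a_{j+1}=pa_j+2p-1$.

Define a valuation $w$ on monomials by
$$w(v_1)=1,\qquad w(v_i)=0\ \ (2\le i\le u+1),\qquad w(t_j)=-a_j,\qquad w(v_{j+1})=1-pa_j\ \ (j>u).$$
It is convenient to compare monomials of equal degree using $w'=hw+\deg$. Then
$$w'(v_1)=h+1,\qquad w'(v_i)=[i]\ \ (2\le i\le u+1),\qquad w'(t_j)=\beta,\qquad w'(v_{j+1})=\mu\ \ (j>u).$$
Call the variables $t_j$ and $v_{j+1}$ with $j>u$ *large*, and call the others *small*.

*Step 1: leading terms.* Let $j>u$. Consider a monomial of degree $[j+1]$ with $w'\le\mu$, in $\Sigma_u$ or $\Sigma_u\otimes_R\Sigma_u$. Suppose it has $n$ large factors, of degrees $[j_1],\dots,[j_n]$, and that its small factors have total degree $e$. Then $e\le\mu$, and $n\le p$ because $\mu<(p+1)\beta$. Counting degrees gives
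$$p^{j_1}+\dots+p^{j_n}-n+(p-1)e=p^{j+1}-1.$$
Reducing modulo $p^{u+1}$ yields $n=(p-1)e+1$.

There are two cases. If $e=0$, the monomial is a single variable of index $j+1$. If $e=1$, it is $v_1$ times $p$ large variables of index $j$, and the bound on $w'$ forces all of them to be copies of $t_j$. By (6.1) and (6.2), we obtain
$$\eta_R(v_{j+1})=v_{j+1}+v_1t_j^p+\cdots,$$
$$\Delta(t_{j+1})=t_{j+1}\otimes1+1\otimes t_{j+1}\pm v_1C_p(t_j\otimes1,1\otimes t_j)+\cdots,$$
where all omitted terms have $w'>\mu$. The small variables are invariant, and $t_{u+1}$ is primitive.

*Step 2: a subcomplex.* By Step 1, the structure maps do not decrease $w$. So the monomials with $w\ge0$ span a differential graded subalgebra $\mathcal C'$ of the cobar complex $\mathcal C$ of $\Sigma_u$. It is the cobar complex on the variables
$$T_j=v_1^{a_j}t_j,\qquad V_{j+1}=v_1^{pa_j-1}v_{j+1}\qquad(j>u)$$
over $R_u$. Since $w'\ge0$, we have $v_1^{\lceil t/h\rceil}\mathcal C_t\subseteq\mathcal C'$.

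Modulo $v_1$, each $T_j$ is primitive and $\eta_R(V_{j+1})=V_{j+1}+T_j^p$. By change of rings,
$$H^*(\mathcal C'/v_1)\cong R_u/v_1\otimes\bigotimes_{j>u}H^*(\mathbb F_p[T_j]/T_j^p).$$
For odd $p$, the $j$-th factor is exterior on $h_j=[T_j]$ tensored with polynomial on $b_j=[C_p(T_j\otimes1,1\otimes T_j)]$. For $p=2$ it is polynomial on $h_j$, and $b_j=h_j^2$.

*Step 3: the $v_1$-Bockstein spectral sequence.* The class $h_{u+1}$ and the elements of $R_u/v_1$ are permanent cycles. Step 1 shows that the cobar differential of $T_{j+1}$ is $v_1^{2p}$ times a cochain reducing to $\pm b_j$. That cochain is a cocycle, because $\mathcal C'$ has no $v_1$-torsion. So each $b_j$ is a permanent cycle, and the first nonzero differential is
$$d_{2p}(h_{j+1})=\pm b_j.$$
Its homology is $R_u/v_1\otimes\Lambda(h_{u+1})$, which consists of permanent cycles.

It follows that $H^*(\mathcal C')$ is the direct sum of the free $R_u$-module on $1$ and $[T_{u+1}]$ with an $\mathbb F_p[v_1]$-module killed by $v_1^{2p}$. The lemma follows, since $v_1^{\lceil t/h\rceil}\mathcal C_t\subseteq\mathcal C'$ and $\mathcal C'[v_1^{-1}]=\mathcal C[v_1^{-1}]$. ∎

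*Proof of Theorem 6.2.* Choose $h$ and $u$ as in Lemma 6.4, and apply (6.3) to $\Gamma_u\subseteq\Gamma$. The classes $1$ and $[t_{u+1}]$ are $\Gamma_u$-primitive, because they lie in the lowest degrees of $H^0(\Sigma_u)$ and $H^1(\Sigma_u)$. So the free module they span is a subcomodule, and its cohomology has width zero by Lemma 6.3.

The cobar complex of the quotient comodule is killed in degree $t$ by $v_1^{\lceil t/h\rceil+2p}$, so its cohomology has width at most $1/h$. Hence $H^s(\Gamma)$ has width at most $(s+1)/h$. Since $h$ is arbitrary, the width is zero. ∎

## 7. Proof of the finiteness theorem

We return to topological degrees. Let $\mathfrak b=(p,v_1^4)\subseteq BP_*$, so that $BP_*V=BP_*/\mathfrak b$. The first lemma compares the tower $A^{\otimes r}$ with the powers of this invariant ideal. It is a case of the theory of $I$-adic towers of Baker and Lazarev [BL01, §4], and we recall the argument.

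**Lemma 7.1.** *The map $BP_*A^{\otimes r}\to BP_*$ has image $\mathfrak b^r$. Its kernel maps to zero in $BP_*A^{\otimes(r-1)}$.*

*Proof.* It suffices to prove this for $MU$. The $MU$-module
$$MU\otimes V\simeq MU/p\otimes_{MU}MU/v_1^4$$
admits a unital multiplication, and $MU\otimes A^{\otimes r}$ is its canonical Adams tower in $MU$-modules. The tensor product of the $p$-adic and $v_1^4$-adic towers of $MU$ is a second Adams tower. Its homotopy groups are the ideals $(p,v_1^4)^r\subseteq MU_*$.

The comparison theorem for Adams towers gives maps in both directions over $MU$. Their composite agrees with the identity after one transition map. Both assertions follow. ∎

**Lemma 7.2.** *Fix $j$, $e$ and $\varepsilon>0$. For large $t$ and $r-r'\ge\varepsilon t$, the image of*
$$\mathrm{Ext}^{j,t}(\mathfrak b^r/p^e\mathfrak b^r)\to\mathrm{Ext}^{j,t}(\mathfrak b^{r'}/p^e\mathfrak b^{r'})$$
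*has order bounded independently of $t$, $r$ and $r'$.*

*Proof.* Let $a$ be the least multiple of $p^e$ that is at least $4(r'+e+1)$. Let $a'$ be the greatest multiple of $p^e$ that is at most $4(r-e)$. Then $a'-a\ge\varepsilon t$ for large $t$. We factor the map of comodules as
$$\mathfrak b^r/p^e\mathfrak b^r\longrightarrow\Sigma^{qa'}BP_*/p^e\xrightarrow{\,v_1^{a'-a}\,}\Sigma^{qa}BP_*/p^e\xrightarrow{\,v_1^a\,}\mathfrak b^{r'}/p^e\mathfrak b^{r'}.$$

The first map is reduction modulo $p^e$ followed by division by the invariant element $v_1^{a'}$. The last map is a comodule map because $\eta_R(v_1)=v_1+pt_1$. Indeed, for $i\ge1$, the coefficient $\binom ai p^iv_1^{a-i}$ lies in $p^e(p,v_1)^{a-e}\subseteq p^e\mathfrak b^{r'}$. The composite is the natural map because
$$\mathfrak b^{\lfloor a'/4\rfloor}\cap p^eBP_*=p^e\mathfrak b^{\lfloor a'/4\rfloor-e}\subseteq p^e\mathfrak b^{r'}.$$
Apply Theorem 6.2 to the middle map. ∎

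The next argument is Burklund's [Bur22, §2], applied to an ideal.

**Lemma 7.3.** *For $t>0$, the group $\mathrm{Ext}^{j,t}(\mathfrak b^r)$ is annihilated by $p^2t$.*

*Proof.* The group vanishes for odd $t$, so let $t=2u$. Each $g\in\mathbb Z_{(p)}^\times$ gives an automorphism $[g]$ of every formal group, and hence an automorphism of the identity functor on sheaves over the moduli stack of formal groups. This automorphism acts trivially on cohomology. On the sheaf $\mathfrak b^r\otimes\omega^{\otimes u}$ it is multiplication by $g^{u}$. So $g^u-1$ kills the group. Take $g=1+p$. ∎

*Proof of Theorem 3.2.* Let $X$ be $\mathbb S$ or $\mathbb S/p^e$. The groups in question are finite, so we may assume that $m$ is large. We may also assume that $r=\lceil\varepsilon m\rceil$. With $c_2$ as in Proposition 5.2, put
$$n=E=\lfloor r/2c_2\rfloor.$$
The ratio $m/n$ is bounded. Choose $s$, depending only on $\varepsilon$, with $s\ge6(30pm/n+1)$ for all large $m$.

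*High filtration.* Let $r'\ge r/2$. We claim that every class $y\in\pi_m(A^{\otimes r'}\otimes X)$ of Adams–Novikov filtration at least $s$ maps to zero in $\pi_mX$.

The spectrum $A^{\otimes r'}\otimes X$ is connective, so $y$ lifts to its tensor product with the $m$-skeleton of $\mathcal I^{\otimes s}$. By Proposition 4.2(2), the image of $y$ in $\pi_mX$ factors through $\varphi_n\otimes\alpha^{\otimes r'}\otimes X$. By Proposition 5.2, this image lies in $p^E\pi_mX$.

This subgroup vanishes for large $m$, since $E$ grows linearly with $m$. For $X=\mathbb S/p^e$ this is clear. For $X=\mathbb S$ it is Burklund's theorem that $\pi_m\mathbb S$ is killed by $p^{o(m)}$ [Bur22, Theorem 1.1]. The claim follows.

*Low filtration.* Put $r_j=r-j\lfloor r/2s\rfloor$ for $0\le j\le s$, so that $r_s\ge r/2$. For $j<s$, consider the transition map
$$\rho_j\colon\mathrm{Ext}^{j,m+j}\big(BP_*(A^{\otimes r_j}\otimes X)\big)\to\mathrm{Ext}^{j,m+j}\big(BP_*(A^{\otimes r_{j+1}}\otimes X)\big).$$

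Suppose that the image of $\rho_j$ has order at most $N_j$. Then any group of classes of filtration $\ge j$ in $\pi_m(A^{\otimes r_j}\otimes X)$ has a subgroup of index at most $N_j$ that maps to filtration $\ge j+1$ in $\pi_m(A^{\otimes r_{j+1}}\otimes X)$. By induction and the claim above,
$$|F^r_V\pi_mX|\le N_0N_1\cdots N_{s-1}.$$
Similarly, if an integer $n_j$ annihilates the image of $\rho_j$ for each $j<s$, then $n_0n_1\cdots n_{s-1}$ annihilates $F^r_V\pi_mX$. It remains to bound the maps $\rho_j$.

(1) Let $X=\mathbb S/p^e$. By Lemma 7.1, one transition map kills the $p$-torsion in $BP_*A^{\otimes r_j}$. It therefore carries $BP_*(A^{\otimes r_j}\otimes X)$ into the subcomodule $BP_*A^{\otimes(r_j-1)}/p^e$. Applying Lemma 7.1 again, we see that $\rho_j$ factors through the map on $\mathrm{Ext}$ induced by
$$\mathfrak b^{r_j-1}/p^e\mathfrak b^{r_j-1}\to\mathfrak b^{r_{j+1}+1}/p^e\mathfrak b^{r_{j+1}+1}.$$
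The difference of the exponents grows linearly with $m$. Lemma 7.2 therefore bounds $N_j$.

(2) Let $X=\mathbb S$. By Lemma 7.1, the map $\rho_j$ factors through
$$\mathrm{Ext}^{j,m+j}(\mathfrak b^{r_j})\to\mathrm{Ext}^{j,m+j}(\mathfrak b^{r_{j+1}+1}). \tag{7.1}$$
By Lemma 7.3 we may take $n_j=p^2(m+j)$.

(3) Again let $X=\mathbb S$. The source of (7.1) is zero if $j=0$. If $j>0$, the hypothesis and Lemma 7.3 show that it is killed by $p^{e+2}$. Hence the Bockstein
$$\mathrm{Ext}^{j-1,m+j}(\mathfrak b^{r_j}/p^{e+2}\mathfrak b^{r_j})\to\mathrm{Ext}^{j,m+j}(\mathfrak b^{r_j})$$
is surjective. The Bockstein is natural in the ideal, so Lemma 7.2 bounds the order of the image of (7.1). ∎

## References

- [Abd26] H. H. Abdallah, *On the cobordism groups of $O\langle n\rangle$-manifolds*, arXiv:2609.28804.
- [Ada66] J. F. Adams, *A periodicity theorem in homological algebra*, Proc. Cambridge Philos. Soc. 62 (1966).
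- [AK02] S. Ahearn and N. Kuhn, *Product and other fine structure in polynomial resolutions of mapping spaces*, Algebr. Geom. Topol. 2 (2002).
- [BL01] A. Baker and A. Lazarev, *On the Adams spectral sequence for $R$-modules*, Algebr. Geom. Topol. 1 (2001).
- [Bur22] R. Burklund, *How big are the stable homotopy groups of spheres?*, with an appendix joint with A. Senger, arXiv:2203.00670.
- [BHS20] R. Burklund, J. Hahn and A. Senger, *Inertia groups in the metastable range*, arXiv preprint, 2020.
- [BHS23] R. Burklund, J. Hahn and A. Senger, *On the boundaries of highly connected, almost closed manifolds*, Acta Math. 231 (2023); arXiv:1910.14116.
- [Cha20] K. Chang, *A $v_1$-banded vanishing line for the mod 2 Moore spectrum*, arXiv:2009.02834.
- [Gon00] J. González, *A vanishing line in the $BP\langle1\rangle$-Adams spectral sequence*, Topology 39 (2000).
- [HHR16] M. Hill, M. Hopkins and D. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. 184 (2016).
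- [KM63] M. Kervaire and J. Milnor, *Groups of homotopy spheres I*, Ann. of Math. 77 (1963).
- [Kos67] A. Kosinski, *On the inertia group of $\pi$-manifolds*, Amer. J. Math. 89 (1967).
- [KM86] N. Kuhn and S. Mitchell, *The multiplicity of the Steinberg representation of $GL_n\mathbb F_q$ in the symmetric algebra*, Proc. Amer. Math. Soc. 96 (1986).
- [Mah82] M. Mahowald, *The image of $J$ in the EHP sequence*, Ann. of Math. 116 (1982).
- [May77] J. P. May, *$E_\infty$ ring spaces and $E_\infty$ ring spectra*, Lecture Notes in Math. 577, 1977.
- [Mil81] H. Miller, *On relations between Adams spectral sequences, with an application to the stable homotopy of a Moore space*, J. Pure Appl. Algebra 20 (1981).
- [MRW77] H. Miller, D. Ravenel and W. S. Wilson, *Periodic phenomena in the Adams–Novikov spectral sequence*, Ann. of Math. 106 (1977).
- [Mit85] S. Mitchell, *Finite complexes with $A(n)$-free cohomology*, Topology 24 (1985).
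- [MP83] S. Mitchell and S. Priddy, *Stable splittings derived from the Steinberg module*, Topology 22 (1983).
- [Pst23] P. Pstrągowski, *Synthetic spectra and the cellular motivic category*, Invent. Math. 232 (2023).
- [Rav86] D. Ravenel, *Complex cobordism and stable homotopy groups of spheres*, Academic Press, 1986.
- [SZ23] A. Senger and A. Y. Zhang, *Inertia groups of $(n-1)$-connected $2n$-manifolds*, arXiv preprint.
- [Sto85] S. Stolz, *Hochzusammenhängende Mannigfaltigkeiten und ihre Ränder*, Lecture Notes in Math. 1116, 1985.
- [Wal62] C. T. C. Wall, *The action of $\Gamma_{2n}$ on $(n-1)$-connected $2n$-manifolds*, Proc. Amer. Math. Soc. 13 (1962).
- [Win75] H. E. Winkelnkemper, *On the action of $\Theta^n$. I*, Trans. Amer. Math. Soc. 206 (1975).
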